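\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[2]

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of crossed products]{Stability of crossed products by free and proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be an infinite second countable locally compact group. Green's Morita
equivalence for free and proper $G$-spaces $X$ can always be improved to an
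isomorphism $C_0(X)\times G\cong C_0(X/G)\otimes\K(L^2(G))$ if and only if $G$ is
not a compact group with an open pro-$p$ subgroup. The counterexamples come from
a Borsuk--Ulam theorem for pro-$p$ groups. If $G$ has no open pro-$p$ subgroup,
then every free action of $G$ has a stable crossed product, whatever the
dimension of the space.
\end{abstract}

\maketitle

\section{Introduction}

When a locally compact group $G$ acts freely and properly on a locally compact
space $X$, the crossed product $C_0(X)\times G$ serves as a noncommutative model
for the orbit space. Green made this precise in 1977: the crossed product is the
algebra of compact operators on a continuous field of Hilbert spaces over $X/G$
whose fibres are copies of $L^2(G)$, and hence is Morita equivalent to $C_0(X/G)$
\cite[Theorem~14]{green}. When the field is trivial, we have an isomorphism
\begin{equation}\label{greeniso}
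C_0(X)\times G\cong C_0(X/G)\otimes\K(L^2(G)).
\end{equation}

For finite $G$ the field is a vector bundle, and need not be trivial. For
infinite $G$, theorems of Dixmier and Douady \cite{DD} show that it is trivial if
it is locally trivial or if $X/G$ has finite covering dimension. Thus
\eqref{greeniso} holds for infinite Lie groups, whose free and proper actions are
locally trivial \cite{palais}, and for finite-dimensional orbit spaces; results
of this kind go back to \cite{green}. However, Dixmier and Douady also found
nontrivial fields of infinite-dimensional Hilbert spaces over
infinite-dimensional compact spaces. This leaves the problem of deciding whether
\eqref{greeniso} holds for all free and proper actions of infinite groups, and we
know of no earlier proof or counterexample.

By \cite{BGR}, the problem is to decide whether $C_0(X)\times G$ is stable, and
stability has been studied for other actions too. Hilsum and Skandalis proved it
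for the $C^*$-algebras of foliations \cite{HS}, and Debord and Skandalis for Lie
groupoids with no zero-dimensional orbits \cite{DS}. Hirshberg, Szab\'o, Winter
and Wu proved it for flows of finite Rokhlin dimension, and hence for free flows
on finite-dimensional spaces \cite{HSWW}; Cao, Fang and Wu have recently treated
actions of residually compact groups with finite Rokhlin dimension
\cite[Theorem~8.4]{CFW}. Each of these theorems assumes that some dimension is
finite.

Here we solve the problem, and the answer turns out to be arithmetic. For an
infinite group $G$, the isomorphism \eqref{greeniso} holds for all $X$ unless $G$
is compact and has an open pro-$p$ subgroup, and for every such group it can
fail. So it always holds for $\Z_2\times\Z_3$ and for $\T^\infty$, but not for
the group $\Z_p$ of $p$-adic integers. Our arguments also remove the dimension
hypothesis from the stability theorem for free flows, and show that the crossed
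product of a space by a connected group is stable exactly when there are no fixed
points (Corollary~\ref{cor-stable}). The main tools are the stability criterion
of Hjelmborg and R{\o}rdam \cite{HR}, averaging over orbits, equivariant maps of
degree zero \cite{bartsch, AK}, and Carlsson's solution of the Segal conjecture
\cite{carlsson, AHJM}.

Section~\ref{prelim} fixes notation and states the results we quote. In
Section~\ref{main} we prove Theorem~\ref{mainthm}, and give an elementary example
in which stability appears only on passing to matrices of a prescribed size. In
Section~\ref{other} we consider actions which are not proper and actions of
closed subgroups by translation, and determine the infinite subgroups for which
Mansfield's imprimitivity theorem always yields an isomorphism.

\section{Preliminaries}\label{prelim}

Our locally compact groups and spaces are Hausdorff, second countable and
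nonempty. We use a left Haar measure $\mu$, with total mass $1$ when the group is
compact, and write $G_0$ for the identity component of $G$. For a prime $p$, a
group is \emph{pro-$p$} if it is an inverse limit of finite $p$-groups, and
\emph{virtually pro-$p$} if it is compact and has an open pro-$p$ subgroup. The
trivial group is pro-$p$, so finite groups are virtually pro-$p$.

If $G$ acts on $X$, the full crossed product $C_0(X)\times G$ is a completion of
$C_c(G\times X)$, in which
\[
(ab)(s,x)=\int_G a(r,x)b(r^{-1}s,r^{-1}x)\,dr
\quad\text{and}\quad
\|a\|\leq\int_G\sup_x|a(s,x)|\,ds.
\]
A function $h\in C_0(X)$ acts as a multiplier by $(ha)(s,x)=h(x)a(s,x)$, and we
write $u_s$ for the unitary multiplier associated to $s\in G$.

A $C^*$-algebra $A$ is \emph{stable} if $A\cong A\otimes\K(\ell^2)$.
Equivalently, there is a sequence of isometries $s_i\in M(A)$ such that
$\sum_i s_is_i^*$ converges strictly to $1$.

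\begin{lemma}\label{stable}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item[(a)] Suppose that for every $a$ in a dense subset of $A^+$ and every
$\epsilon>0$ there exists $v\in A$ with $\|v^*v-a\|<\epsilon$ and
$\|av\|<\epsilon$. Then $A$ is stable.
\item[(b)] If $A$ is stable and $e\in A$ is a projection, there exists $v\in A$
with $ev=0$ and $\|v^*v-e\|<1/2$.
\item[(c)] If $A$ is stable and there is a nondegenerate homomorphism of $A$ into
$M(B)$, then $B$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~2.1 and Proposition~2.2]{HR}, $A$ is stable provided each
positive element can be approximated by elements $v^*v$ with $(v^*v)(vv^*)$
arbitrarily small. In (a) we have
$\|(v^*v)(vv^*)\|\leq\epsilon\|v\|^2+\epsilon\|v\|$ and
$\|v\|^2\leq\|a\|+\epsilon$, so this applies. In (b) we have $\|es_i\|\to0$, and
$v=(1-e)s_ie$ works for large $i$. For (c), use the images of the $s_i$ in $M(B)$.
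\end{proof}

Suppose that a compact group $K$ acts on $X$. We denote by $\E^n$ the Hilbert
$C_0(X/K)$-module obtained by completing $C_c(X,\C^n)$ in the inner product
\[
\langle f\,,\,g\rangle(Kx)=\int_K\sum_{i=1}^n\overline{f_i(kx)}g_i(kx)\,dk,
\]
and by $\theta_{f,g}$ the operator $h\mapsto f\langle g\,,\,h\rangle$. For each
closed subgroup $N$ of $K$, the averaging operator
$(e_Nf)(x)=\int_Nf(t^{-1}x)\,dt$ extends to a self-adjoint projection on $\E^n$.
Multiplication and translation form a covariant representation of $(C_0(X),K)$ on
$\E^1$. When the action is free, Green's theorem says that it induces an
isomorphism
\begin{equation}\label{module}
M_n(C_0(X)\times K)\cong\K(\E^n);
\end{equation}
see \cite{green} or \cite[Chapter~4]{williams}.

For a finite group $Q$, let $E_dQ$ be the join of $d+1$ copies of $Q$. This is a
finite free $Q$-CW complex which is $d$-dimensional and $(d-1)$-connected, and
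$EQ=\bigcup_dE_dQ$. Every compact free $Q$-space admits a $Q$-map to some $E_dQ$,
and $E_dQ$ admits a $Q$-map to every nonempty $(d-1)$-connected $Q$-space.

Let $V$ be a finite-dimensional representation of $Q$, with one-point
compactification $S^V$, and let $Y$ be a $Q$-CW complex. The equivariant stable
cohomotopy group $\pi_Q^V(Y)$ consists of the stable $Q$-maps from $Y_+$ to
$S^V$. When $Y$ is finite,
\[
\pi_Q^V(Y)=\varinjlim_U\,[S^U\wedge Y_+,S^{U\oplus V}]^Q,
\]
where $U$ runs through the finite-dimensional real representations. This is the
degree-zero part of a cohomology theory $\pi_Q^{V+*}$, whose groups are modules
over the Burnside ring $A(Q)$ and are finitely generated for finite $Y$. Let $I$
be the augmentation ideal of $A(Q)$. We need the Segal conjecture in the
following form \cite{carlsson, AHJM}: for finite $Y$, the projection
$Y\times EQ\to Y$ induces an isomorphism
\begin{equation}\label{segal}
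\varprojlim_k\,\pi_Q^V(Y)/I^k\pi_Q^V(Y)\cong\pi_Q^V(Y\times EQ).
\end{equation}

The \emph{Euler class} $\eu(V)\in\pi_Q^V(Y)$ is the class of the map which sends
all of $Y$ to $0\in V$. It is natural in $Y$. If there is a $Q$-map
$\Phi:Y\to V\setminus\{0\}$, then the homotopy $\{t\Phi:0\leq t\leq\infty\}$
shows that $\eu(V)=0$. If a normal subgroup $N$ of $Q$ acts trivially on a finite
complex $Y$, then restricting maps to $N$-fixed points gives a homomorphism
\begin{equation}\label{fixed}
\pi_Q^V(Y)\to\pi_{Q/N}^{V^N}(Y)\quad\text{such that}\quad\eu(V)\mapsto\eu(V^N).
\end{equation}

\section{The main theorem}\label{main}

\begin{thm}\label{mainthm}
Suppose that $G$ is an infinite second countable locally compact group. Then
\[
C_0(X)\times G\cong C_0(X/G)\otimes\K(L^2(G))
\]
for every free and proper $G$-space $X$ if and only if there is no prime $p$ such
that $G$ is virtually pro-$p$. If $G$ is virtually pro-$p$, then it acts freely
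on a compact metrisable space $X$ in such a way that none of the algebras
$M_n(C(X)\times G)$ is stable.
\end{thm}

Noncompact groups cause no difficulty, because properness allows us to move any
compact set off itself. When $G_0$ is nontrivial, we obtain the orthogonality
required in Lemma~\ref{stable}(a) by concentrating functions near a thin set
which meets the orbits frequently. For profinite groups the question becomes one
about equivariant maps into spheres. That Euler classes can obstruct stability is
familiar from the examples of Dixmier--Douady \cite{DD} and R{\o}rdam
\cite{rordam}, where one is free to choose the bundles. Our bundles are dictated
by the regular representation, and for a general $p$-group their Euler classes
can vanish in both cohomology and $K$-theory. This is why we work in stable
cohomotopy.

The thin sets come from Whitney's construction of local sections for flows
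\cite{whitney}. In the next two results the action need not be free or proper.

\begin{lemma}\label{thin}
Suppose that $G$ acts on $X$ and that no point of $X$ is fixed by $G_0$. For each
compact set $C\subset X$ and each neighbourhood $V$ of the identity in $G$, there
is a compact set $T\subset X$ such that $C\subset VT$ and
$\mu(\{r\in G:rx\in T\})=0$ for every $x\in X$.
\end{lemma}

\begin{proof}
Fix $y\in C$. The one-parameter subgroups of $G$ generate a dense subgroup of
$G_0$ (see \cite[Chapter~4]{HM}), so there are a continuous homomorphism
$\gamma:\R\to G$ and $\tau>0$ such that $\gamma(\tau)y\neq y$. Choose a real
function $f\in C_c(X)$ with $f(\gamma(\tau)y)>f(y)$, and set
$F(z)=\int_0^\tau f(\gamma(t)z)\,dt$. Then
\[
\frac{d}{dt}F(\gamma(t)z)=f(\gamma(t+\tau)z)-f(\gamma(t)z),
\]
which is positive for $(t,z)$ near $(0,y)$. Thus there are a compact
neighbourhood $N$ of $y$ and $\sigma>0$ such that
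$\gamma([-\sigma,\sigma])\subset V$ and $t\mapsto F(\gamma(t)z)$ is strictly
increasing on $[-2\sigma,2\sigma]$ for all $z\in N$. Let
\[
S=\{z\in\gamma([-\sigma,\sigma])N:F(z)=F(y)\}.
\]
For $z$ near $y$ we have $F(\gamma(-\sigma)z)<F(y)<F(\gamma(\sigma)z)$, and so
$z\in VS$ by the intermediate value theorem.

The compact sets $\gamma(t)S$ for $0\leq t\leq\sigma$ are pairwise disjoint.
Hence for each $x$ the closed set $\{r:rx\in S\}$ has uncountably many disjoint
left translates, and is null because $\mu$ is $\sigma$-finite. Since $C$ is
compact, we can take $T$ to be a finite union of sets $S$.
\end{proof}

\begin{prop}\label{connected}
If $G$ acts on $X$ and no point of $X$ is fixed by $G_0$, then $C_0(X)\times G$
is stable.
\end{prop}

\begin{proof}
We apply Lemma~\ref{stable}(a) to elements $b^2$ with
$b=b^*\in C_c(G\times X)$. Set
$k(r,s,x)=\Delta(r)^{-1}b(r^{-1},x)b(rs,rx)$. Then for $h\in C_c(X)$ we have
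\begin{equation}\label{kernel}
(bhb)(s,x)=\int_Gk(r,s,x)h(rx)\,dr,\qquad b^2(s,x)=\int_Gk(r,s,x)\,dr.
\end{equation}
Choose compact sets $L\subset G$ and $D\subset X$ with
$\supp k\subset L\times L\times D$. Fix a compact neighbourhood $V_0$ of the
identity, and let $L'=V_0L$. Given $\delta>0$, choose an open neighbourhood
$V\subset V_0$ of the identity such that
\begin{equation}\label{unifcts}
|k(t^{-1}r,s,x)-k(r,s,x)|\leq\delta\quad\text{for $t\in V$ and all $r,s,x$.}
\end{equation}
Let $T$ be the set which Lemma~\ref{thin} provides for $V$ and $C=L'D$.

Choose $w_i\in C_c(X)$ decreasing pointwise to the characteristic function of
$T$. The continuous functions $x\mapsto\int_Lw_i(rx)\,dr$ decrease to $0$, and
the convergence is uniform on $D$ by Dini's theorem. So for large $i$ the
function $w=\max(w_i-1/2,0)$ is positive on $T$ and satisfies
\begin{equation}\label{small}
\mu(\{r\in L:w(rx)\neq0\})\leq\delta\quad\text{for $x\in D$.}
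\end{equation}

We now normalise $w$ by averaging. Choose $\psi\in C_c(G)^+$ which is positive
precisely on $V$. The continuous function $W(y)=\int_G\psi(t)w(t^{-1}y)\,dt$ is
positive on $VT\supset C$, so there exists $\rho\in C_c(X)^+$ with $\rho W=1$ on
$C$. Define $h\in C_c(X)^+$ by
\[
h(y)=w(y)\int_G\psi(t)\rho(ty)\,dt.
\]
For $y\in C$, the formula $d\nu_y(t)=\rho(y)\psi(t)w(t^{-1}y)\,dt$ defines a
probability measure on $V$. If $x\in D$ and $g$ is a bounded Borel function
vanishing off $L$, then Fubini's theorem and the substitution $r\mapsto t^{-1}r$
give
\[
\int_Gg(r)h(rx)\,dr=\int_{L'}\int_Vg(t^{-1}r)\,d\nu_{rx}(t)\,dr.
\]
Taking $g=k(\cdot,s,x)$ and using \eqref{kernel} and \eqref{unifcts} shows that
$|(bhb-b^2)(s,x)|\leq\delta\mu(L')$. Taking $g$ to be the characteristic function
of $L$ gives $\int_Lh(rx)\,dr\leq\mu(L')$, and then \eqref{small} and the
Cauchy--Schwarz inequality give
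$\int_Lh(rx)^{1/2}\,dr\leq(\delta\mu(L'))^{1/2}$. The functions in
\eqref{kernel} vanish off $L\times D$, so $v=h^{1/2}b$ satisfies
\[
\|v^*v-b^2\|\leq\delta\mu(L)\mu(L')\quad\text{and}\quad
\|bv\|\leq\|k\|_\infty\mu(L)(\delta\mu(L'))^{1/2}.
\]
Since $L$ and $L'$ do not depend on $\delta$, the result follows.
\end{proof}

For profinite groups we use the following criterion.

\begin{lemma}\label{criterion}
Let $K$ be a profinite group acting freely on $X$, and let $n\geq1$. Suppose that
for every compact invariant set $C\subset X$ and every open normal subgroup $N$
of $K$ there exists $f\in C(C,\C^n)$ such that $e_Nf=0$ and $f$ does not vanish
identically on any $K$-orbit. Then $M_n(C_0(X)\times K)$ is stable.
\end{lemma}

\begin{proof}
Given such an $f$, the function $\langle f\,,\,f\rangle$ is bounded away from $0$
on $C/K$. As the open normal subgroup $N'\subset N$ shrinks, $e_{N'}f\to f$
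uniformly. Replacing $f$ by $e_{N'}f$ and dividing by the invariant function
$\langle f\,,\,f\rangle^{1/2}$, we may therefore assume that $f$ is
$N'$-invariant and that $\langle f\,,\,f\rangle=1$.

We identify $M_n(C_0(X)\times K)$ with $\K(\E^n)$ as in \eqref{module}. The
elements $a=\sum_{i=1}^m\theta_{f_i,f_i}$ in which the $f_i\in C_c(X,\C^n)$ are
invariant under an open normal subgroup $N_0$ are dense in $\K(\E^n)^+$. Fix such
an $a$, and a compact invariant set $C$ containing the supports of the $f_i$. By
induction there are open normal subgroups
$N_0\supset N_1\supset\dots\supset N_m$ and $N_i$-invariant functions
$g_i\in C(C,\C^n)$ with $e_{N_{i-1}}g_i=0$ and $\langle g_i\,,\,g_i\rangle=1$.
Extend each $g_i$ to an element of $C_c(X,\C^n)$.

On $C$, the projection $e_{N_{j-1}}$ kills $g_j$ and fixes $g_1,\dots,g_{j-1}$
and all the $f_i$. Hence $\langle g_i\,,\,g_j\rangle=\delta_{ij}$ on $C/K$, and
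$\langle f_i\,,\,g_j\rangle=0$ everywhere. Thus $v=\sum_i\theta_{g_i,f_i}$
satisfies
\[
v^*v=\sum_{i,j}\theta_{f_i\langle g_i,g_j\rangle,f_j}=a
\quad\text{and}\quad
av=\sum_{i,j}\theta_{f_i\langle f_i,g_j\rangle,f_j}=0,
\]
and Lemma~\ref{stable}(a) applies.
\end{proof}

The next lemma produces equivariant maps with no restriction on the dimension of
the domain. Its ingredients are known: see \cite{bartsch} for equivariant maps of
degree zero, and \cite{AK, AKu} for their use in killing obstructions. We give
the proof in the form we need.

\begin{lemma}\label{sylow}
Let $F$ be a nontrivial finite group, and let $V$ be a finite-dimensional unitary
representation of $F$ such that $V^P\neq0$ for every Sylow subgroup $P$. Then
every compact free $F$-space admits an $F$-map to the unit sphere $S$ of $V$.
\end{lemma}

\begin{proof}
We first construct an $F$-map $h:S\to S$ of degree $0$. For each prime $p$
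dividing $|F|$ there is a point $z\in S$ whose stabiliser has index prime to $p$.
These indices divide $|F|$, so their greatest common divisor is $1$. Every point
of the circle $\T z$ has the same stabiliser as $z$. We can therefore find points
$z_1,\dots,z_l$ in distinct orbits, with stabilisers $H_1,\dots,H_l$, and signs
$\epsilon_j=\pm1$ such that $1+\sum_j\epsilon_j[F:H_j]=0$.

Choose a small $c>0$ such that the closed geodesic balls of radius $2c$ about the
points of these orbits are disjoint. Let $h$ be the identity off these balls. For
a unit tangent vector $\xi$ at $z_j$, set
\[
h(\exp_{z_j}(t\xi))=
\begin{cases}
\exp_{z_j}(2(t-c)\xi)&\text{if $c\leq t\leq2c$,}\\
\sigma_j\big(\exp_{z_j}(\pi(1-t/c)\xi)\big)&\text{if $0\leq t\leq c$,}
\end{cases}
\]
where $\sigma_j$ is either the identity or the reflection in the real hyperplane
orthogonal to $iz_j$. Both formulas give $z_j$ when $t=c$. Both commute with
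$H_j$, because $H_j$ fixes $z_j$ and $iz_j$, so $h$ extends equivariantly over
the remaining balls. The second formula wraps the ball of radius $c$ once around
$S$, and we choose $\sigma_j$ so that it does so with degree $\epsilon_j$. Then
$\deg h=1+\sum_j\epsilon_j[F:H_j]=0$, and $h$ is null-homotopic as a
nonequivariant map.

It suffices now to map each $E_dF$ equivariantly into $S$. This can be done on
the $0$-skeleton because the action is free. Suppose that $\phi$ is an $F$-map on
the $k$-skeleton. Then $h\circ\phi$ is null-homotopic on the boundary of each
$(k+1)$-cell, so it extends over one cell in each orbit, and hence equivariantly
over the $(k+1)$-skeleton. After $d$ steps we have the required map.
\end{proof}

\begin{prop}\label{profinite}
Suppose that $K$ is profinite and is not virtually pro-$p$ for any $p$. Then
$C_0(X)\times K$ is stable for every free $K$-space $X$.
\end{prop}

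\begin{proof}
Let $C$ and $N$ be as in Lemma~\ref{criterion}. Since $N$ is not pro-$p$ for any
$p$, there is an open normal subgroup $N'\subset N$ of $K$ such that the order of
$M=N/N'$ is divisible by two different primes. Let $F=K/N'$ act by left
translation on
\[
V=\Big\{\phi:F\to\C\;:\;\sum_{m\in M}\phi(mt)=0\text{ for all }t\in F\Big\}.
\]
No Sylow subgroup $P$ of $F$ contains $M$, so the characteristic function of $P$
is $P$-invariant but not $M$-invariant. Subtracting its average over the normal
subgroup $M$ gives a nonzero element of $V^P$.

Since $F$ acts freely on $C/N'$, Lemma~\ref{sylow} gives an $F$-map
$\Phi:C/N'\to V\setminus\{0\}$. The function $f(x)=\Phi(N'x)(1)$ satisfies
$f(k^{-1}x)=\Phi(N'x)(kN')$ for $k\in K$. Thus $e_Nf=0$, and $f$ does not vanish
identically on any orbit. Now apply Lemma~\ref{criterion} with $n=1$.
\end{proof}

We turn to the counterexamples. The Segal conjecture has been used to prove
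fixed-point and Borsuk--Ulam theorems for finite $p$-groups in
\cite{jackowski, BCP, bartsch}. We have to handle all the finite quotients of a
pro-$p$ group on one compact space, so we need an obstruction which survives both
when the group is enlarged and when the action is made free. The statement that
the Euler class is not divisible by $p$ has the first property by \eqref{fixed},
and the second by the following lemma.

\begin{lemma}\label{makefree}
Let $Q$ be a finite $p$-group and $Y$ a finite $Q$-CW complex, and suppose that
$\eu(V)\notin p\,\pi_Q^V(Y)$. Then there exists $d$ such that
$\eu(V)\notin p\,\pi_Q^V(Y\times Z)$ for every nonempty $(d-1)$-connected
$Q$-CW complex $Z$.
\end{lemma}

\begin{proof}
Counting fixed points embeds $A(Q)$ in a product $R$ of copies of $\Z$, one for
each conjugacy class of subgroups, and the image contains $|Q|R$
\cite[Chapter~1]{tomdieck}. Since $Q$ is a $p$-group, the number of points of a
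finite $Q$-set fixed by a subgroup is congruent modulo $p$ to the total number of
points. Thus $I\subset pR$, and $I^k\subset pA(Q)$ for large $k$. The quotient
map of $\pi_Q^V(Y)$ onto $\pi_Q^V(Y)/p\,\pi_Q^V(Y)$ therefore factors through the
$I$-adic completion, and \eqref{segal} implies that
$\eu(V)\notin p\,\pi_Q^V(Y\times EQ)$.

Let $h^*$ be the theory $\pi_Q^{V+*}$ with coefficients in $\Z/p$, so that there
are natural exact sequences
\[
\pi_Q^{V+i}\xrightarrow{\ p\ }\pi_Q^{V+i}\longrightarrow h^i\longrightarrow
\pi_Q^{V+i+1}\xrightarrow{\ p\ }\pi_Q^{V+i+1}.
\]
A class in $\pi_Q^V$ is divisible by $p$ if and only if its image in $h^0$ is
zero, and the groups $h^i(Y\times E_dQ)$ are finite. So the $\varprojlim^1$ term
in the Milnor sequence vanishes, and
$h^0(Y\times EQ)=\varprojlim_dh^0(Y\times E_dQ)$. Hence
$\eu(V)\notin p\,\pi_Q^V(Y\times E_dQ)$ for some $d$. If $Z$ is nonempty and
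$(d-1)$-connected, there is a $Q$-map $Y\times E_dQ\to Y\times Z$, and the result
follows from naturality of the Euler class.
\end{proof}

\begin{prop}\label{borsuk}
Let $K$ be virtually pro-$p$, and let $K_0\supset K_1\supset\cdots$ be open
normal pro-$p$ subgroups of $K$ with trivial intersection. Let $n_0,n_1,\dots$ be
positive integers. Then there are integers $d_m$ such that the compact free
$K$-space
\[
X=\prod_{m=0}^\infty E_{d_m}(K/K_m)
\]
has the following property: for every $j$, every continuous function
$X\to\C^{n_j}$ is constant on some $K_j$-orbit.
\end{prop}

\begin{proof}
The diagonal action on $X$ is free for any choice of the $d_m$, because
stabilisers are contained in every $K_m$. Write
$Y_m=\prod_{i\leq m}E_{d_i}(K/K_i)$. For $j\leq m$, the finite $p$-group
$Q_{j,m}=K_j/K_m$ acts on $Y_m$, and acts by left translation on
\[
V_{j,m}=\Big\{\phi:Q_{j,m}\to\C^{n_j}\;:\;\sum_q\phi(q)=0\Big\}.
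\]
We choose the $d_m$ inductively so that
\begin{equation}\label{induct}
\eu(V_{j,m})\notin p\,\pi_{Q_{j,m}}^{V_{j,m}}(Y_m)\quad\text{for all $j\leq m$.}
\end{equation}
For $j=m$ this is automatic: the group is trivial, $V_{m,m}=0$, and the Euler
class restricts to a generator of $\Z$ at each point. In particular we can take
$d_0=0$.

Suppose that $d_0,\dots,d_{m-1}$ have been chosen, and fix $j<m$. The normal
subgroup $N=K_{m-1}/K_m$ of $Q_{j,m}$ acts trivially on $Y_{m-1}$, the quotient
is $Q_{j,m-1}$, and $V_{j,m}^N=V_{j,m-1}$. So \eqref{fixed} and the inductive
hypothesis give
\[
\eu(V_{j,m})\notin p\,\pi_{Q_{j,m}}^{V_{j,m}}(Y_{m-1}).
\]
Applying Lemma~\ref{makefree} with $Z=E_{d_m}(K/K_m)$ shows that \eqref{induct}
holds for this $j$ whenever $d_m$ is sufficiently large. There are only finitely
many $j<m$, so one value of $d_m$ works for all of them.

Now suppose that $f:X\to\C^{n_j}$ is continuous and is not constant on any
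$K_j$-orbit. The diameter of $f(K_jx)$ is a continuous positive function of $x$,
and hence is bounded away from $0$. By the Stone--Weierstrass theorem we may
therefore assume that $f$ factors through $Y_m$ for some $m\geq j$. Then
\begin{equation}\label{testmap}
\Phi(y)(q)=f(q^{-1}y)-\frac1{|Q_{j,m}|}\sum_{t\in Q_{j,m}}f(ty)
\end{equation}
defines a $Q_{j,m}$-map $\Phi:Y_m\to V_{j,m}\setminus\{0\}$. Thus
$\eu(V_{j,m})=0$, which contradicts \eqref{induct}.
\end{proof}

It remains to connect this property with stability. We allow a second group $G$
for use in Section~\ref{other}.

\begin{lemma}\label{obstruct}
Let $K$ be a profinite group acting on a compact space $X$, and let a totally
disconnected locally compact group $G$ act on $X$ through a continuous
homomorphism $\iota:G\to K$. Suppose that $M_n(C(X)\times G)$ is stable. Then for
every open normal subgroup $N$ of $K$ there is a continuous function
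$X\to\C^{n[K:N]}$ which is not constant on any $N$-orbit.
\end{lemma}

\begin{proof}
Multiplication and translation give an action of $M_n(C(X)\times G)$ by
adjointable operators on the Hilbert $C(X/K)$-module $\E^n$. By van Dantzig's
theorem, $G$ has a compact open subgroup $U$ with $\iota(U)\subset N$. Since $X$
is compact, the normalised characteristic function of $U\times X$ is a projection
in $C(X)\times G$. Let $e$ be its tensor product with the identity matrix; then
$e$ acts on $\E^n$ as $e_{\iota(U)}$. Choose $v$ for $e$ as in
Lemma~\ref{stable}(b), and let $\xi\in\E^n$ be the constant function
$(1,0,\dots,0)$. Since $e\xi=\xi$, the element $\eta=v\xi$ satisfies
\[
\langle\eta\,,\,\eta\rangle=\langle\xi\,,\,v^*v\xi\rangle\geq1/2
\quad\text{and}\quad e_N\eta=e_Ne_{\iota(U)}\eta=0.
\]
Approximating $\eta$ by a continuous function and applying $1-e_N$, we obtain
$f\in C(X,\C^n)$ with $e_Nf=0$ and $\langle f\,,\,f\rangle\geq1/4$.

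Let $k_1,\dots,k_r$ represent the cosets of $N$ in $K$. For each $x$ there exists
$i$ such that $f$ is not identically zero on $k_iNx=Nk_ix$. Since $f$ has mean
zero on this set, it is not constant there. Thus
$x\mapsto(f(k_1x),\dots,f(k_rx))$ is not constant on any $N$-orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since $G$ is infinite, $\K(L^2(G))\cong\K(\ell^2)$. Separable Morita equivalent
$C^*$-algebras are stably isomorphic \cite{BGR}, so Green's theorem implies that
\eqref{greeniso} holds if and only if $C_0(X)\times G$ is stable.

Suppose that $G$ is not virtually pro-$p$ for any $p$, and that $G$ acts freely
and properly on $X$. If $G$ is compact, then either $G_0$ is nontrivial and
Proposition~\ref{connected} applies, or $G$ is profinite and
Proposition~\ref{profinite} applies. If $G$ is not compact, take
$b=b^*\in C_c(G\times X)$ and $h\in C_c(X)^+$ with $hb=b=bh$. By properness there
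exists $s\in G$ such that $s\cdot\supp h$ is disjoint from $\supp h$. Then
$v=u_sb$ satisfies $v^*v=b^2$ and $bv=bhu_shb=0$, and Lemma~\ref{stable}(a)
applies. In each case the crossed product is stable.

Finally, suppose that $G=K$ is virtually pro-$p$. Choose subgroups $K_j$ as in
Proposition~\ref{borsuk}, and let $X$ be the space constructed there for
\begin{equation}\label{nj}
n_j=(j+1)[K:K_j].
\end{equation}
If $M_n(C(X)\times K)$ were stable, then Lemma~\ref{obstruct} with $N=K_{n-1}$
would give a continuous function $X\to\C^{n_{n-1}}$ which is not constant on any
$K_{n-1}$-orbit. This contradicts Proposition~\ref{borsuk}.
\end{proof}

\begin{remark}
When the crossed product is stable, Green's field is itself trivial, so that the
isomorphism \eqref{greeniso} can be chosen to be $C_0(X/G)$-linear. Indeed, if
$\E$ is Green's module, then the isometries $s_i\in M(\K(\E))$ identify $\E$ with
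the direct sum of countably many copies of itself. Since $\E$ is full and
countably generated, this sum is isomorphic to $\ell^2\otimes C_0(X/G)$
\cite[Proposition~7.4]{lance}.
\end{remark}

For the Cantor group, mod $2$ cohomology suffices and the dimensions can be given
explicitly. The resulting example shows that R{\o}rdam's phenomenon of a
nonstable algebra with a stable matrix algebra \cite{rordam} occurs for free
actions.

\begin{example}\label{cantor}
Fix $n\geq1$, and let $K=\prod_{i\geq1}\Z/2$ act on $X=\prod_{i\geq1}S^{n2^i}$,
each factor acting antipodally on the corresponding sphere. We claim that
$M_k(C(X)\times K)$ is stable if and only if $k>n$. Let $K_m$ be the subgroup in
which the first $m$ coordinates are trivial, let $Y_m$ be the product of the
first $m$ spheres, and let $B_m=Y_m/K$. Then $B_m$ is a product of real
projective spaces, it has dimension $2n(2^m-1)$, and
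\[
H^*(B_m;\Z/2)=(\Z/2)[x_1,\dots,x_m]/(x_i^{n2^i+1}:1\leq i\leq m).
\]

Suppose that $k\leq n$ and that $M_k(C(X)\times K)$ is stable.
Lemma~\ref{obstruct} with $N=K$ gives a function $X\to\C^n$ which is not constant
on any orbit. As in \eqref{testmap}, for some $m$ we obtain a nowhere vanishing
section of the real vector bundle over $B_m$ associated to $2n$ copies of each
nontrivial character of $K/K_m$. The top Stiefel--Whitney class of this bundle is
$\prod_\ell\ell^{2n}$, where $\ell$ runs through the nonzero linear forms in the
$x_i$. In the lexicographic order with $x_m>\dots>x_1$, exactly $2^{i-1}$ of
these forms have leading term $x_i$. So the product has leading term
$\prod_ix_i^{n2^i}$, and is nonzero in $H^*(B_m;\Z/2)$. This is a contradiction.

Now suppose that $k>n$. Any open subgroup $N$ contains some $K_j$. For $m>j$, the
functions $K/K_m\to\C^k$ which sum to zero on each coset of $K_j/K_m$ form a
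representation of real dimension $2k(2^m-2^j)$. For large $m$ this exceeds
$\dim B_m$, and the associated bundle has a nowhere vanishing section. As in the
proof of Proposition~\ref{profinite}, this gives the function required in
Lemma~\ref{criterion}, and $M_k(C(X)\times K)$ is stable.
\end{example}

\section{Nonproper actions and closed subgroups}\label{other}

Lemma~\ref{stable}(c) allows us to pass from a subgroup to the whole group, and
from $C_0(X)$ to noncommutative coefficients. So the positive results of
Section~\ref{main} apply well beyond proper actions.

\begin{cor}\label{cor-stable}
Let $(A,G,\alpha)$ be a dynamical system, let $X$ be a $G$-space, and suppose
that there is a nondegenerate equivariant homomorphism $C_0(X)\to M(A)$. Suppose
also that either
\begin{enumerate}
\item[(a)] no point of $X$ is fixed by $G_0$, or
\item[(b)] $G$ acts freely on $X$ and has no open pro-$p$ subgroup for any $p$.
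\end{enumerate}
Then $A\times_\alpha G$ and $A\times_{\alpha,r}G$ are stable. In particular, if
$G$ is connected, then $C_0(X)\times G$ is stable if and only if $G$ has no fixed
point in $X$.
\end{cor}

\begin{proof}
For each closed subgroup $H$ of $G$, there are nondegenerate homomorphisms of
$C_0(X)\times H$ into the multiplier algebras of both crossed products. By
Lemma~\ref{stable}(c), it suffices to find $H$ such that $C_0(X)\times H$ is
stable. In case (a) we take $H=G$ and use Proposition~\ref{connected}. In case
(b) we may therefore assume that $G_0$ is trivial. Then $G$ has a compact open
subgroup $H$, which is profinite and is not virtually pro-$p$ for any $p$, and we
use Proposition~\ref{profinite}. For the last assertion, note that a fixed point
gives a one-dimensional representation of $C_0(X)\times G$, and stable algebras
have none.
\end{proof}

Theorem~\ref{mainthm} shows that the hypothesis on $G$ in (b) cannot be replaced
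by a weaker one which passes to open subgroups. Nor can it be replaced by
assuming that $G$ is neither compact nor discrete: the next result applies to the
abelian group $\Z_p\times\Z$, which maps injectively into $\Z_p\times\Z_p$.

\begin{cor}\label{cor-noncompact}
Suppose that there is a continuous injective homomorphism of $G$ into a virtually
pro-$p$ group $K$. Then $G$ acts freely on a compact metrisable space $X$ in such
a way that none of the algebras $M_n(C(X)\times G)$ is stable.
\end{cor}

\begin{proof}
Let $X$ be the $K$-space of Proposition~\ref{borsuk} for the integers
\eqref{nj}. Injectivity implies that $G$ is totally disconnected and acts freely
on $X$. Lemma~\ref{obstruct} now applies as in the proof of
Theorem~\ref{mainthm}.
\end{proof}

We have not determined exactly which noncompact groups with an open pro-$p$
subgroup admit such actions; by Theorem~\ref{mainthm}, the actions cannot be
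proper.

The basic example of a free and proper action is that of a closed subgroup $H$ on
a group $G$ by translation. Here there is a noncommutative version of Green's
Morita equivalence. Let $\delta$ be a nondegenerate reduced coaction of $G$ on a
$C^*$-algebra $B$, with dual action $\hat\delta$ on $B\times_\delta G$. Then
$(B\times_\delta G)\times_{\hat\delta,r}H$ is Morita equivalent to the algebra
$B\times_{\delta,r}(G/H)$, which is the closed span of the products of the
canonical images of $B$ and $C_0(G/H)$ in $M(B\times_\delta G)$. This is due to
Mansfield for amenable normal subgroups \cite{man}, and to an Huef and Raeburn in
general \cite[Theorem~3.1]{aHR}.

\begin{cor}\label{cor-mansfield}
Let $H$ be an infinite second countable locally compact group. If $H$ is not
virtually pro-$p$ for any $p$, then
\[
(B\times_\delta G)\times_{\hat\delta,r}H\cong
\big(B\times_{\delta,r}(G/H)\big)\otimes\K(L^2(H))
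\]
whenever $H$ is a closed subgroup of a second countable locally compact group $G$
and $\delta$ is a nondegenerate reduced coaction of $G$ on a separable
$C^*$-algebra $B$. If $H$ is virtually pro-$p$, then this fails for $B=\C$ and
some compact connected group $G$.
\end{cor}

\begin{proof}
The canonical map $C_0(G)\to M(B\times_\delta G)$ is nondegenerate and
intertwines right translation with $\hat\delta$. So in the first case
Theorem~\ref{mainthm} and Lemma~\ref{stable}(c) show that the left-hand side is
stable. Both algebras in the Morita equivalence are separable, and the
isomorphism follows from \cite{BGR}.

Suppose that $H=K$ is virtually pro-$p$, and let $X=\prod_mX_m$ be the space of
Proposition~\ref{borsuk} for the integers \eqref{nj}, where $X_m=E_{d_m}F_m$ and
$F_m=K/K_m$. The complex vector bundle over the finite complex $X_m/F_m$
associated to the regular representation of $F_m$ becomes trivial on the finite
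cover $X_m$. Its rational Chern classes therefore vanish, and its class in
reduced $K$-theory has finite order. Stably trivial bundles of sufficiently large
rank are trivial, so some multiple $\rho_m:F_m\to U(r_m)$ of the regular
representation has trivial associated bundle. An orthonormal frame for this
bundle is a map $\phi_m:X_m\to U(r_m)$ such that
$\phi_m(tx)=\rho_m(t)\phi_m(x)$.

The $\rho_m$ embed $K$ as a closed subgroup of the compact connected group
$G=\prod_mU(r_m)$, and the $\phi_m$ give a $K$-map $X\to G$. Composing with this
map shows that every continuous function $G\to\C^{n_j}$ is constant on some
$K_j$-orbit. By Lemma~\ref{obstruct}, $C(G)\times K$ is not stable. Inversion in
$G$ interchanges left and right translation, so this algebra is isomorphic to
$(\C\times_\delta G)\times_{\hat\delta,r}K$ for the trivial coaction $\delta$.
\end{proof}

\end{document}
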